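\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\title{A short proof that highly connected directed graphs\\ are half-integrally linked}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Edwards, Muzi and Wollan proved that in a directed graph of sufficiently high strong connectivity, any $k$ pairs of vertices can be joined by paths which use no vertex more than twice, and that the paths can be found in polynomial time with $k$ part of the input. We give a short proof of this theorem which quotes only the theorems of Menger and Tur\'an. It shows that connectivity $O(k^{42})$ suffices. The main step is a recurrence argument which turns intersecting pairs of walks into strongly connected subgraphs.
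\end{abstract}

\section{Introduction}

Fix an integer $k\ge 1$. A \emph{$k$-linkage problem} $(G,S,T)$ consists of a directed graph $G$ and two sequences of vertices $S=(s_1,\dots,s_k)$ and $T=(t_1,\dots,t_k)$, each without repeated entries. A vertex may occur in both sequences. A \emph{half-integral solution} is a choice of a directed path from $s_i$ to $t_i$ for every $i$ such that no vertex lies on three of the paths. The solution is \emph{integral} if the paths are pairwise disjoint. We call $G$ \emph{half-integrally $k$-linked} if every $k$-linkage problem in $G$ has a half-integral solution. We call $G$ \emph{strongly $r$-connected} if it has more than $r$ vertices and remains strongly connected whenever fewer than $r$ vertices are deleted.

Fortune, Hopcroft and Wyllie \cite{FHW} showed that deciding whether an integral solution exists is NP-complete already for $k=2$, and Thomassen \cite{Thomassen} showed that no amount of strong connectivity guarantees one. Edwards, Muzi and Wollan \cite{EMW} proved that high connectivity does guarantee a half-integral solution. The purpose of this article is to give a short proof of their theorem, which we obtain with a polynomial bound.

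\begin{theorem}\label{thm:linked}
There is a function $L(k)=O(k^{42})$ such that every strongly $L(k)$-connected directed graph $G$ is half-integrally $k$-linked. Moreover, a half-integral solution to any $k$-linkage problem in $G$ can be found in time $O(|V(G)|^c)$, where $c$ is an absolute constant.
\end{theorem}

The proof in \cite{EMW} builds a large bramble of depth two (see Section~\ref{sec:finding}) from a well-linked set by iterating Ramsey's theorem, and then routes the paths through the bramble. Campos, Costa, Lopes and Sau \cite{CCLS} simplified and sharpened the routing by means of new min-max theorems. Masa\v{r}\'{\i}k, Pilipczuk, Rz\k{a}\.{z}ewski and Sorge \cite{MPRS} constructed brambles of depth eight with polynomial bounds, and Lopes and Sau \cite{LS} deduced a version of Theorem~\ref{thm:linked} in which a vertex may lie on eight paths. Recently Campos, Lopes, Nogueira and Sau \cite{CLNS} showed that directed tree-width $O(h^{96}\log^{23}h)$ forces a bramble of size $h$ and depth two, and deduced that $L(k)$ can be taken polynomial. Their construction uses path systems, a refinement of the Bowtie Lemma of \cite{MPRS}, clique minors and the local lemma; they remark that a shorter one is possible at the cost of an exponential bound. The bramble can also be extracted from the directed grid theorem \cite{KK}, for which polynomial bounds are now available \cite{CILNS,LPZ}. These papers prove more than Theorem~\ref{thm:linked} requires, and we do not recover their results on tree-width.

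Our proof also has two steps. In the first, we take many disjoint paths from the out-neighbours of $s_i$ to the in-neighbours of $t_i$, and close them up with as many disjoint return paths. If the families obtained for different $i$ rarely intersect, then one path from each gives a solution outright, so no well-linked set or path system is needed. Otherwise two families intersect often. Move forwards along one of them and backwards along the other. This permutes the pairs of walks, so most intersecting pairs soon return to an intersecting pair, and such returns produce closed walks (Lemma~\ref{lem:tied}). A greedy selection assembles these closed walks into a bramble. In the second step, we send three paths from each terminal to the nearest bags of the bramble. Menger's theorem then gives disjoint paths to the remaining bags, and a single count bounds the use of every vertex.

Several ingredients come from earlier work. The two-step plan, the return paths, and the idea of first testing a family against itself are from \cite{EMW}; see also \cite{CLNS}. Forming a closed walk from two walks which meet in opposite orders is the idea behind \cite[Section~4]{EMW} and the Bowtie Lemma. The distinction between sparse and dense intersections goes back to Reed and Wood \cite{RW}. The count in Lemma~\ref{lem:tied} is Poincar\'e's recurrence argument, and resembles the count along diagonals familiar from the theory of $0$-$1$ matrices \cite{FH}. The selection is the standard use of dependent random choice to find a subdivided clique \cite{AKS,FS}. The second step is a variant, tailored to high connectivity, of the routing theorems of \cite{EMW,CCLS}, from which we take the use of minimal paths to distinct bags. Our contribution is to apply recurrence to pairs of walks, which removes the need to untangle the families, and to reduce both steps to the short arguments below.

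Section~\ref{sec:cyclic} contains the recurrence lemma. The two steps are carried out in Sections~\ref{sec:finding} and~\ref{sec:linking}, and are combined in Section~\ref{sec:proof}.

\section{Cyclic families of walks}\label{sec:cyclic}

Paths and walks are directed, and may consist of a single vertex. We identify a walk with the subgraph it traverses when convenient. Two subgraphs \emph{meet} if they share a vertex. Families are indexed, so distinct members may be equal as subgraphs. A family of subgraphs has \emph{depth two} if no vertex lies in three of its members. A \emph{linkage} is a family of pairwise disjoint paths. We write $[N]=\{1,\dots,N\}$. \emph{Polynomial time} always refers to a polynomial of absolute degree in the size of the input and the values of the numerical parameters.

\begin{theorem}[Menger \cite{Menger}]\label{thm:menger}
Let $A$ and $B$ be sets of vertices in a directed graph $G$. If no set of fewer than $r$ vertices meets every path from $A$ to $B$, then there is a linkage of $r$ paths from $A$ to $B$, and it can be found in polynomial time. In particular, this holds if $G$ is strongly $r$-connected and $|A|=|B|=r$.
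\end{theorem}

A \emph{cyclic family of size $N$} is a family of walks $\cX=(X_1,\dots,X_N)$ together with a permutation $\pi$ of $[N]$ such that, for every $a$, the walk $X_{\pi(a)}$ begins at the last vertex of $X_a$. For an integer $\ell\ge1$, the \emph{$\ell$-window} with \emph{centre} $X_a$ is the concatenation
\[
X_{\pi^{-\ell}(a)}\cdots X_{\pi^{-1}(a)}\,X_a\,X_{\pi(a)}\cdots X_{\pi^{\ell}(a)}.
\]
An index may occur in a window more than once.

Let $\cX$ and $\cY$ be cyclic families of size $N$, possibly equal. Write $m(\cX,\cY)$ for the number of pairs $(a,b)\in[N]^2$ such that $X_a$ meets $Y_b$. An $\ell$-window $x$ of $\cX$ and an $\ell$-window $y$ of $\cY$ are \emph{tied} if their centres meet and both centres are contained in one strong component of $x\cup y$. We denote this component by $Z(x,y)$.

\begin{lemma}\label{lem:tied}
At least $m(\cX,\cY)-2N^2/\ell$ pairs of $\ell$-windows, one from $\cX$ and one from $\cY$, are tied.
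\end{lemma}

\begin{proof}
Let $\pi$ and $\rho$ be the permutations of $\cX$ and $\cY$, and define a permutation of $[N]^2$ by
\[
\theta(a,b)=(\pi(a),\rho^{-1}(b)).
\]
Let $E$ be the set of pairs $(a,b)$ such that $X_a$ meets $Y_b$. Let $E^+$ consist of those $e\in E$ for which none of $\theta(e),\dots,\theta^\ell(e)$ lies in $E$. The sets $E^+,\theta(E^+),\dots,\theta^\ell(E^+)$ are pairwise disjoint, so $|E^+|\le N^2/\ell$. The same bound holds for the set $E^-$ defined with $\theta^{-1}$ in place of $\theta$.

If $(a,b)\in E\setminus(E^+\cup E^-)$, then for some $i,j\in[\ell]$ there are vertices
\[
u\in X_{\pi^{i}(a)}\cap Y_{\rho^{-i}(b)}
\qquad\text{and}\qquad
v\in X_{\pi^{-j}(a)}\cap Y_{\rho^{j}(b)}.
\]
The window with centre $X_a$ contains a walk from $v$ to $u$ which traverses $X_a$. The window with centre $Y_b$ contains a walk from $u$ to $v$ which traverses $Y_b$. Together these form a closed walk, so the two windows are tied.
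\end{proof}

\section{Building a bramble of depth two}\label{sec:finding}

In this article, a \emph{bramble} is a family of strongly connected subgraphs, called \emph{bags}, every two of which meet. (The usual definition also allows two bags to be joined by edges in both directions.) Its \emph{size} is the number of bags. We show in this section that two cyclic families of depth two which intersect often yield a large bramble of depth two. We need the following form of Tur\'an's theorem.

\begin{theorem}[Tur\'an \cite{Turan}]\label{thm:turan}
An undirected graph with $p\ge1$ vertices and average degree $d$ has an independent set of size at least $p/(d+1)$.
\end{theorem}

Such a set is found by repeatedly taking a vertex of minimum degree and deleting it together with its neighbours. Indeed, the sum $\sum_v 1/(\deg v+1)$ is initially at least $p/(d+1)$, and it drops by at most one in each step.

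The next lemma selects the windows from which the bags are made. We regard the $\ell$-windows of $\cX$ and of $\cY$ as $2N$ distinct objects, even if $\cX=\cY$.

\begin{lemma}\label{lem:select}
Let $h\ge2$ and $\ell\ge1$ be integers, let $\cX$ and $\cY$ be cyclic families of size $N$ in $G$ with $m(\cX,\cY)\ge 4N^2/\ell$, and put $\Delta=N/(\ell^2h^3)$. Suppose we are given a reflexive and symmetric relation on the $2N$ $\ell$-windows, called \emph{conflict}, such that
\begin{enumerate}
\item[(i)] every set of windows in which no two distinct members conflict has depth two, and
\item[(ii)] at most $N/\ell$ windows conflict with more than $\Delta$ windows.
\end{enumerate}
Then we can find a bramble of size $h$ and depth two in $G$ in polynomial time.
\end{lemma}

\begin{proof}
Discard the windows which conflict with more than $\Delta$ windows. Let $H$ be the undirected bipartite graph on the remaining windows of $\cX$ and $\cY$ whose edges are the tied pairs. By Lemma~\ref{lem:tied} and (ii), $H$ has at least $(4-2-1)N^2/\ell$ edges. Let $y$ range over the $\cY$-side of $H$, and let $\Gamma(y)$ be its neighbourhood. By the Cauchy--Schwarz inequality,
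\[
\sum_y|\Gamma(y)|^2\ \ge\ N^3/\ell^2.
\]
Call an ordered pair $(x,x')$ from the $\cX$-side \emph{bad} if $x$ and $x'$ conflict or have at most $(h^2-1)\Delta$ common neighbours. In particular, $(x,x)$ is bad. Let $\beta(y)$ be the number of bad pairs within $\Gamma(y)$. There are at most $N\Delta$ bad pairs of the first kind and at most $N^2$ of the second, so
\[
\sum_y\beta(y)\ \le\ N\Delta\cdot N+N^2\cdot(h^2-1)\Delta\ =\ N^3/(\ell^2h).
\]
Hence some $y$ has $\Gamma(y)\ne\emptyset$ and $\beta(y)\le|\Gamma(y)|^2/h$. The bad pairs of distinct windows form a graph on $\Gamma(y)$ whose average degree $d$ satisfies $d+1=\beta(y)/|\Gamma(y)|\le|\Gamma(y)|/h$. By Theorem~\ref{thm:turan}, there are distinct windows $x_1,\dots,x_h\in\Gamma(y)$, no two of which form a bad pair.

For each ordered pair $(i,j)$ of distinct indices in turn, choose a common neighbour $y_{ij}$ of $x_i$ and $x_j$ which conflicts with no window chosen so far. This is possible because at most $h^2-1$ windows have been chosen, including $x_1,\dots,x_h$, and each excludes at most $\Delta$ candidates. The $h^2$ chosen windows are distinct, and by (i) they form a family of depth two. Put
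\[
B_i=\bigcup_{j\ne i}Z(x_i,y_{ij})\qquad(1\le i\le h).
\]
Every term of this union is strongly connected and contains the centre of $x_i$, so $B_i$ is strongly connected. For $j\neq i$, the bag $B_i$ contains the centre of $y_{ij}$, which meets the centre of $x_j$; thus $B_i$ meets $B_j$. Finally, $B_i$ is contained in $x_i\cup\bigcup_{j\ne i}y_{ij}$, and no window is used for two bags. Hence the bramble $(B_1,\dots,B_h)$ has depth two. Each of the choices above takes polynomial time.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:bramble}
Let $h\ge2$ and $\ell\ge1$ be integers, let $\lambda=72\ell^5h^3$, and let $N\ge10\lambda^3h^3$. Let $\cX$ and $\cY$ be cyclic families in $G$, each of size $N$ and depth two, with $m(\cX,\cY)\ge4N^2/\ell$. Then $G$ contains a bramble of size $h$ and depth two. Moreover, given $\cX$ and $\cY$, we can find it in polynomial time.
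\end{theorem}

\begin{proof}
Suppose first that one of the two families, say $\cX$, satisfies $m(\cX,\cX)\ge4N^2/\lambda$. Apply Lemma~\ref{lem:select} to two copies of $\cX$, with $\lambda$ in place of $\ell$. Let two $\lambda$-windows conflict if some index in $[N]$ occurs in both. Condition (i) holds because $\cX$ has depth two. Condition (ii) holds because every window conflicts with at most $2(4\lambda+1)\le10\lambda\le N/(\lambda^2h^3)$ windows.

Otherwise $m(\cX,\cX)$ and $m(\cY,\cY)$ are both less than $4N^2/\lambda$. Apply Lemma~\ref{lem:select} to $\cX$ and $\cY$, and let two $\ell$-windows conflict if they belong to the same family and meet. Among any three windows with a common vertex two belong to the same family, so (i) holds. If the windows with centres $X_a$ and $X_{a'}$ meet, then $X_{\pi^i(a)}$ meets $X_{\pi^j(a')}$ for some $i,j$ with $|i|,|j|\le\ell$. For fixed $i$ and $j$ this happens for exactly $m(\cX,\cX)$ pairs $(a,a')$. Arguing in the same way for $\cY$, we see that the number of ordered pairs of conflicting windows is at most
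\[
2(2\ell+1)^2\cdot\frac{4N^2}{\lambda}\ \le\ \frac{N^2}{\ell^3h^3}\ =\ \Delta\cdot\frac N\ell .
\]
This implies (ii).
\end{proof}

\section{Routing through a bramble of depth two}\label{sec:linking}

This section is devoted to the following theorem. In the application, $S_i$ will consist of out-neighbours of $s_i$, and $T_i$ of in-neighbours of $t_i$.

\begin{theorem}\label{thm:route}
Let $G$ be strongly $3k$-connected, and let $\cB$ be a bramble in $G$ of size $8k$ and depth two. Let $S_1,\dots,S_k,T_1,\dots,T_k$ be sets of at least $3k$ vertices each. Then there is a family of paths $R_1,\dots,R_k$ of depth two such that $R_i$ runs from $S_i$ to $T_i$. Moreover, given $\cB$, we can find the paths in polynomial time.
\end{theorem}

We reserve $3k$ bags for entering the bramble and $3k$ for leaving it, and use the other $2k$ to join the paths in the required order. The following lemma deals with one side.

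\begin{lemma}\label{lem:enter}
Let $G$ be strongly $3k$-connected, let $\cB$ be a bramble in $G$ of depth two and size at least $4k$, and let $S_1,\dots,S_k$ be sets of at least $3k$ vertices each. Then there is a set $\cI\subseteq\cB$ of $3k$ bags with the following property. For any distinct bags $F_1,\dots,F_k\in\cB\setminus\cI$, there are a linkage $P_1,\dots,P_k$ and a permutation $\sigma$ of $[k]$ such that
\begin{enumerate}
\item[(a)] $P_i$ runs from $S_i$ to $F_{\sigma(i)}$ for every $i$, and
\item[(b)] every vertex of the linkage which lies in a bag of $\cB$ lies in a bag of $\cI$.
\end{enumerate}
Both $\cI$ and the linkage can be found in polynomial time.
\end{lemma}

\begin{proof}
Choose pairwise disjoint sets $A_i\subseteq S_i$ of size three. Each bag meets at least $4k-1$ other bags, and does so in distinct vertices because $\cB$ has depth two. So every bag has at least $3k$ vertices, and we can greedily choose distinct representatives for some $3k$ bags. By Theorem~\ref{thm:menger}, there is a linkage $\cL$ of $3k$ paths from $A_1\cup\dots\cup A_k$ to these representatives. Thus every path of $\cL$ is \emph{assigned} a bag which contains its last vertex, and distinct paths are assigned distinct bags.

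As long as some vertex of a path of $\cL$, other than its last vertex, lies in an unassigned bag, cut the path off at that vertex and assign it that bag in place of its old one. Each step shortens $\cL$, so the process stops within $|V(G)|$ steps. Let $\cI$ be the final set of assigned bags, and let $D$ be the union of the paths of $\cL$ and the bags of $\cI$. Every vertex of $D$ which lies in a bag of $\cB$ lies in a bag of $\cI$. Hence any linkage in $D$ satisfies (b).

Now let $F_1,\dots,F_k$ be given. Extend each of the three paths which start in $A_i$, within its assigned bag, to a walk ending in $F_i$. This is possible because the bag is strongly connected and meets $F_i$. For each $i$, add to $D$ two new vertices $p_i$ and $q_i$, with edges from $p_i$ to the first vertices of these three walks and from their last vertices to $q_i$. We obtain $3k$ walks from $\{p_1,\dots,p_k\}$ to $\{q_1,\dots,q_k\}$. A new vertex lies on three of them. A vertex of $D$ lies on at most one path of $\cL$ and in at most two bags, and so on at most three of the walks. Therefore no set of fewer than $k$ vertices meets all the walks, and Theorem~\ref{thm:menger} gives $k$ disjoint paths from $\{p_1,\dots,p_k\}$ to $\{q_1,\dots,q_k\}$. Deleting their ends leaves a linkage in $D$ which satisfies (a).
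\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:route}]
Apply Lemma~\ref{lem:enter} to $\cB$ and $S_1,\dots,S_k$ to obtain $\cI$. Apply it again, with all edges reversed, to $\cB\setminus\cI$ and $T_1,\dots,T_k$ to obtain $\cJ\subseteq\cB\setminus\cI$. Call the remaining $2k$ bags $F_1,\dots,F_k,F_1',\dots,F_k'$. The lemma provides linkages $P_1,\dots,P_k$ and $Q_1,\dots,Q_k$ and permutations $\sigma$ and $\tau$ such that $P_i$ runs from $S_i$ to $F_{\sigma(i)}$ and $Q_i$ runs from $F'_{\tau(i)}$ to $T_i$. The union $F_{\sigma(i)}\cup F'_{\tau(i)}$ is strongly connected, so it contains a path $M_i$ from the last vertex of $P_i$ to the first vertex of $Q_i$. Let $R_i$ be a path from $S_i$ to $T_i$ contained in the walk $P_iM_iQ_i$.

It suffices to show that every vertex $v$ lies on at most two of the $3k$ paths $P_i$, $M_i$, $Q_i$. As the $P_i$ form a linkage and so do the $Q_i$, we may assume that $v$ lies on one of the $M_i$, and hence in a bag of $\cB\setminus\cI$. We charge each path through $v$ to a bag containing $v$. By (b), a path $P_i$ can be charged to a bag of $\cI$, and a path $Q_i$ to a bag of $\cJ$. A path $M_i$ can be charged to $F_{\sigma(i)}$ or $F'_{\tau(i)}$. Distinct paths through $v$ are charged to distinct bags, and $v$ lies in at most two bags.
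\end{proof}

\section{Proof of Theorem~\ref{thm:linked}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:linked}]
Set
\[
h=8k,\qquad \ell=2k^2,\qquad \lambda=72\ell^5h^3,\qquad N=10\lambda^3h^3,\qquad L(k)=N+2k.
\]
Then $\lambda=O(k^{13})$ and $L(k)=O(k^{42})$. Let $(G,S,T)$ be a $k$-linkage problem in which $G$ is strongly $L(k)$-connected. Delete the vertices of $S$ and $T$ to obtain a strongly $N$-connected graph $G'$. Every vertex of $G$ has at least $L(k)$ out-neighbours and at least $L(k)$ in-neighbours. So for each $i$ we can choose in $G'$ a set $S_i$ of $N$ out-neighbours of $s_i$ and a set $T_i$ of $N$ in-neighbours of $t_i$.

It is enough to find a family of walks $R_1,\dots,R_k$ of depth two in $G'$ such that $R_i$ runs from $S_i$ to $T_i$. Indeed, each walk $s_iR_it_i$ then contains a path from $s_i$ to $t_i$. These paths form a half-integral solution, since a deleted vertex occurs at most once in $S$ and at most once in $T$.

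For each $i$, Theorem~\ref{thm:menger} gives a linkage $P^i_1,\dots,P^i_N$ from $S_i$ to $T_i$ and a linkage $Q^i_1,\dots,Q^i_N$ from $T_i$ to $S_i$, both in $G'$. Number them so that $Q^i_a$ begins where $P^i_a$ ends, and put $W^i_a=P^i_aQ^i_a$. Every vertex of $S_i$ is the first vertex of exactly one of these walks and the last vertex of exactly one. Hence $\cW_i=(W^i_1,\dots,W^i_N)$ is a cyclic family. It is made up of two linkages, so it has depth two.

If $m(\cW_i,\cW_j)\ge4N^2/\ell$ for some $i<j$, then Theorem~\ref{thm:bramble} gives a bramble of size $8k$ and depth two in $G'$, and Theorem~\ref{thm:route} gives $R_1,\dots,R_k$.

Otherwise, choose $a_1,\dots,a_k\in[N]$ independently and uniformly at random. The expected number of pairs $i<j$ for which $W^i_{a_i}$ meets $W^j_{a_j}$ is at most $\binom k2\cdot 4/\ell<1$. Fix $a_1,\dots,a_k$ one at a time so that the conditional expectation, which is computed by counting intersecting pairs, never increases. The resulting paths $R_i=P^i_{a_i}$ are pairwise disjoint.

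All the parameters are at most $L(k)<|V(G)|$, and every walk $W^i_a$ has fewer than $2|V(G)|$ edges. The whole procedure therefore runs in time $O(|V(G)|^c)$ for an absolute constant $c$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS}
N.~Alon, M.~Krivelevich and B.~Sudakov.
Tur\'an numbers of bipartite graphs and related Ramsey-type questions.
\emph{Combin. Probab. Comput.} 12 (2003), 477--494.

\bibitem{CCLS}
V.~Campos, J.~Costa, R.~Lopes and I.~Sau.
New Menger-like dualities in digraphs and applications to half-integral linkages.
\emph{ACM Trans. Algorithms} 21(3) (2025). arXiv:2306.16134.

\bibitem{CILNS}
V.~Campos, A.~Ibiapina, R.~Lopes, R.~Nogueira and I.~Sau.
Toward a human-friendly proof of a polynomial bound for the Directed Grid Theorem.
arXiv:2611.34710, 2026.

\bibitem{CLNS}
V.~A. Campos, R.~Lopes, R.~Nogueira and I.~Sau.
Polynomial directed treewidth forces a large bramble with congestion two.
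arXiv:2610.13270, 2026.

\bibitem{EMW}
K.~Edwards, I.~Muzi and P.~Wollan.
Half-integral linkages in highly connected directed graphs.
\emph{Proc. ESA 2017}, LIPIcs 87, 36:1--36:12. Section numbers refer to arXiv:1611.01004.

\bibitem{FHW}
S.~Fortune, J.~Hopcroft and J.~Wyllie.
The directed subgraph homeomorphism problem.
\emph{Theoret. Comput. Sci.} 10 (1980), 111--121.

\bibitem{FS}
J.~Fox and B.~Sudakov.
Dependent random choice.
\emph{Random Structures Algorithms} 38 (2011), 68--99.

\bibitem{FH}
Z.~F\"uredi and P.~Hajnal.
Davenport--Schinzel theory of matrices.
\emph{Discrete Math.} 103 (1992), 233--251.

\bibitem{KK}
K.~Kawarabayashi and S.~Kreutzer.
The directed grid theorem.
\emph{Proc. STOC 2015}, 655--664.

\bibitem{LS}
R.~Lopes and I.~Sau.
Constant congestion linkages in polynomially strong digraphs in polynomial time.
arXiv:2409.03873, 2024.

\bibitem{LPZ}
Y.~Luo, M.~Pan and Y.~Zhao.
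A fixed point proof of the directed grid theorem.
arXiv:2612.30023, 2026.

\bibitem{MPRS}
T.~Masa\v{r}\'{\i}k, M.~Pilipczuk, P.~Rz\k{a}\.{z}ewski and M.~Sorge.
Constant congestion brambles in directed graphs.
\emph{SIAM J. Discrete Math.} 36 (2022), 922--938.

\bibitem{Menger}
K.~Menger.
Zur allgemeinen Kurventheorie.
\emph{Fund. Math.} 10 (1927), 96--115.

\bibitem{RW}
B.~A. Reed and D.~R. Wood.
Polynomial treewidth forces a large grid-like-minor.
\emph{European J. Combin.} 33 (2012), 374--379.

\bibitem{Thomassen}
C.~Thomassen.
Highly connected non-2-linked digraphs.
\emph{Combinatorica} 11 (1991), 393--395.

\bibitem{Turan}
P.~Tur\'an.
On an extremal problem in graph theory (in Hungarian).
\emph{Mat. Fiz. Lapok} 48 (1941), 436--452.

\end{thebibliography}

\end{document}
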